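# From Thin Concurrent Games to Generalized Species, by Generators and Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault, Olimpieri and Paquet proved that forgetting time in visible winning strategies defines a cartesian closed pseudofunctor from thin concurrent games to generalized species of structures. Their proof first relates the two linear models, and then compares their exponential modalities. We give a shorter, direct proof.

We describe the species of a strategy by generators and relations. A generator is a complete configuration with a total order on its calls to the argument, and the relations are the symmetries of the strategy. Ordered configurations compose by substitution, as elements of species do. The compositor then comes from a universal property, and the coherence laws hold on generators with no permutation to compute. The facts about interaction that the argument needs, including the absence of deadlocks, are proved in full.

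## 1. Introduction

A proof-relevant model of the λ-calculus records all the ways in which a program can reach a result. Since a program may call its argument several times, the model must also say what happens when calls are exchanged. This paper concerns two models that do so differently:

- In *thin concurrent games* [CCW19], each call has a numerical copy index, and symmetries relate the possible choices of indices.
- In *generalized species of structures* [FGHW08], calls form a list, and permutations of the list act on witnesses.

The main theorem of Clairambault, Olimpieri and Paquet [COP25, Theorem 7.22] connects them by a cartesian closed pseudofunctor

$$\|-\| : \mathbf{Wis}_! \longrightarrow \mathbf{Esp}$$

from visible winning strategies to species. We give a simpler proof of this theorem, for the same bicategories and the same pseudofunctor.

### 1.1. The static collapse and its existing proof

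The idea of turning a strategy into a relation by forgetting time goes back to [BDER97]. In [COP25] it is carried out in stages. The authors build an oplax functor from linear strategies to distributors, using *positive witnesses*. They show that its compositor is invertible on visible strategies, with results on synchronization and deadlocks imported from [Cla24]. They then construct isomorphisms for dereliction and promotion, prove three coherence lemmas about them, and lift the functor to the Kleisli bicategories by a diagram chase.

Two features make this laborious. Acting on a positive witness requires solving a lifting problem, and that problem returns in each naturality proof. Moreover, copy indices are turned into lists by sorting, and sorting does not commute with composition. The permutations that correct this must be followed through every coherence diagram.

### 1.2. Generators, relations and ordered calls

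We avoid the first difficulty by describing $\|\sigma\|$ through generators and relations. Two species with the same presentation are canonically isomorphic, so the compositor is well defined, equivariant and invertible for a single reason. Positivity and thinness are used only once, to recognize the species of [COP25].

We avoid the second by letting a generator carry an *arbitrary* total order on its calls. We give a composite the lexicographic order, so its list of calls is a concatenation. The associator and unitors of $\mathbf{Wis}_!$ respect these orders, and the coherence laws follow at once. No linear collapse and no comparison of pseudocomonads is needed.

### 1.3. Spans, species and strategies

Several ingredients are known. Our presentations are an instance of the comprehensive factorization of Street and Walters [SW73]; see [Met17] for groupoids, and [DH20] for the pseudofunctor from spans of finite groupoids to bisets. Our spans compose as Burroni's do [Bur71]. Finster, Mimram, Lucas and Seiller [FMLS21] suggest obtaining species from polynomials in groupoids [Koc12] by taking connected components. Spans up to equivalence also underlie Melliès' model of linear logic [Mel19, MOV26].

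The hypothesis of our Lemma 2.4 is the bipullback condition of [CCW19, CF23]. Section 4 condenses known arguments: the minimal-cycle proof of deadlock-freeness comes from [CCPW18, CC24], and synchronization by induction from [CCW19].

Two other collapses are close to ours. Clairambault and Forest [CF24] equip thin spans with an exponential based on lists, and map them to $\mathbf{Esp}$ following the method of [COP25]. Paquet and Winskel [PW26] use essential fibres to obtain an oplax functor from very general strategies to setoid-valued profunctors. Our classes of witnesses are likewise connected components of essential fibres. The contribution here is the presentation by ordered configurations, and the direct proof at the Kleisli level that it allows.

### 1.4. Outline of the paper

Section 2 introduces presentations of species, and Section 3 recalls the games model. Section 4 proves two lemmas on interaction. Section 5 constructs the pseudofunctor and ends with the main theorem (Theorem 5.9).

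The statement presupposes the two cartesian closed bicategories. We take their constructions as given, and list the data we use in Sections 2.2 and 3.3. No result about the collapse is imported.

## 2. Species by Generators and Relations

We begin on the static side, with a description of $\mathbf{Esp}$ suited to our proof.

### 2.1. Spans and presentations

For a groupoid $X$, the groupoid $\mathbf{Sym}(X)$ has as objects the lists $\vec a=\langle a_1,\dots,a_n\rangle$. A morphism $\vec a\to\vec a'$ is a permutation $\pi$ together with morphisms $a_i\to a'_{\pi i}$. We put

$$X\Rightarrow Y=\mathbf{Sym}(X)\times Y$$

and call its objects **types**. A **species** from $X$ to $Y$ is a functor $P:(X\Rightarrow Y)\to\mathbf{Set}$, and we write $w\cdot p$ for $P(w)(p)$. The usual definition is contravariant in $\mathbf{Sym}(X)$; we identify this groupoid with its opposite by inversion.

**Definition 2.1.** A **span** from $X$ to $Y$ is a groupoid $S$ with a functor $\mathsf{ty}=(\mathsf{in},\mathsf{out}):S\to(X\Rightarrow Y)$. A **map of spans** is a functor commuting strictly with $\mathsf{ty}$. It is **final** if it is full and essentially surjective.

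Final maps compose. Every species $P$ has a span of elements $\mathbf{El}(P)$, in which a morphism $p\to p'$ is a morphism of types $w$ such that $w\cdot p=p'$.

**Definition 2.2.** A **presentation** of $P$ by a span $S$ is a final map $[-]:S\to\mathbf{El}(P)$. Explicitly, it is a family of **generators** $[s]\in P(\mathsf{ty}\,s)$ such that:

- **(P1)** every element of $P$ has the form $w\cdot[s]$;
- **(P2)** $w\cdot[s]=[s']$ if and only if $w=\mathsf{ty}\,\varphi$ for some $\varphi:s\to s'$.

**Lemma 2.3.** *Every span $S$ presents a species. If $S$ presents $P$, then each map of spans $s\mapsto q_s$ from $S$ to $\mathbf{El}(Q)$ induces a unique natural transformation $P\to Q$ sending $[s]$ to $q_s$. This transformation is invertible if the map is final.*

*Proof.* Let $P(d)$ be the set of pairs $(s,\,w:\mathsf{ty}\,s\to d)$, modulo $(s,\,w\,\mathsf{ty}(\varphi))\sim(s',w)$ for $\varphi:s\to s'$. This is an equivalence relation because $S$ is a groupoid. Morphisms of types act by composition, and the classes of the pairs $(s,\mathrm{id})$ satisfy (P1) and (P2).

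For the second claim, the transformation must send $w\cdot[s]$ to $w\cdot q_s$. This rule is total by (P1), well defined by (P2), and equivariant by construction. If $s\mapsto q_s$ is final, exchanging $P$ and $Q$ gives the inverse. ∎

### 2.2. The bicategory of species

Consider spans $S$ from $X$ to $Y$ and $T$ from $Y$ to $Z$. Applied entrywise, $\mathsf{out}$ gives a functor $\mathbf{Sym}(S)\to\mathbf{Sym}(Y)$. Let $T*S$ be its strict pullback along $\mathsf{in}:T\to\mathbf{Sym}(Y)$.

An object of $T*S$ is thus an expression $t\langle s_1,\dots,s_n\rangle$ with $\mathsf{in}\,t=\langle\mathsf{out}\,s_1,\dots,\mathsf{out}\,s_n\rangle$. A morphism is a pair of $\psi$ in $T$ and $\varphi=(\pi,(\varphi_j)_j)$ in $\mathbf{Sym}(S)$ with $\mathsf{in}\,\psi=\mathsf{out}\,\varphi$. We make $T*S$ a span from $X$ to $Z$ by concatenation:

$$\mathsf{ty}\,(t\langle s_1,\dots,s_n\rangle)=(\mathsf{in}\,s_1\cdots\mathsf{in}\,s_n,\ \mathsf{out}\,t).$$

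On morphisms, we juxtapose the $\mathsf{in}\,\varphi_j$ and permute the blocks by $\pi$.

**Composition.** The bicategory $\mathbf{Esp}$ [FGHW08] consists of groupoids, species and natural transformations. The composite $Q\circ P$ is the species presented by $\mathbf{El}(Q)*\mathbf{El}(P)$: for this span, the quotient in Lemma 2.3 is the usual coend. We write its generators as $q\langle p_j\rangle_j$. Natural transformations compose horizontally by acting on $q$ and on each $p_j$.

The identity on $X$ is presented by $X$, with generators $1_a$ of type $(\langle a\rangle,a)$. The associator $\alpha$ and the unitors $\lambda,\rho$ are

$$(r\langle q_k\rangle_k)\langle p_{kj}\rangle_{kj}\mapsto r\langle q_k\langle p_{kj}\rangle_j\rangle_k,\qquad 1_b\langle p\rangle\mapsto p,\qquad p\langle 1_{a_i}\rangle_i\mapsto p,\tag{2.1}$$

where the pairs $(k,j)$ are listed lexicographically.

**Cartesian closed structure.** For a functor $e:Y\to X$, let $\check e$ be the species from $X$ to $Y$ presented by $Y$ with $\mathsf{ty}\,b=(\langle eb\rangle,b)$. The Yoneda lemma gives $\check e\circ P\cong P(-,e(-))$. Hence $\check e$ is an equivalence in $\mathbf{Esp}$ whenever $e$ is an equivalence of groupoids.

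The terminal object is the empty groupoid. The product of $X_1$ and $X_2$ is $X_1+X_2$, with projections $\check\iota_1,\check\iota_2$ for the injections $\iota_1,\iota_2$. The exponential is $X\Rightarrow Y$. The currying $\Lambda P$ of a species $P$ from $W+X$ to $Y$ is its restriction along the fully faithful functor

$$K:(W\Rightarrow(X\Rightarrow Y))\to((W+X)\Rightarrow Y),\qquad K(\vec c,(\vec a,b))=((\iota_1\vec c)(\iota_2\vec a),\,b).$$

### 2.3. Composing presentations

Presentations compose when every match up to isomorphism can be made strict.

**Lemma 2.4.** *Consider presentations of composable species $P$ and $Q$ by $S$ and $T$. Assume that for all $\vec s\in\mathbf{Sym}(S)$, $t\in T$ and $\theta:\mathsf{out}\,\vec s\to\mathsf{in}\,t$, there are $\varphi:\vec s\to\vec s\,'$ and $\psi:t\to t'$ with $(\mathsf{in}\,\psi)\,\theta=\mathsf{out}\,\varphi$.*

*Then $t\langle s_j\rangle_j\mapsto[t]\langle[s_j]\rangle_j$ is a presentation of $Q\circ P$ by $T*S$.*

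*Proof.* It suffices to show that $T*S\to\mathbf{El}(Q)*\mathbf{El}(P)$ is final. For fullness, lift each component of a morphism using (P2). The lifts match, since matching depends only on types.

For essential surjectivity, take $q\langle\vec p\rangle$. By (P1), there are $v:[t]\to q$ in $\mathbf{El}(Q)$ and $u:[\vec s]\to\vec p$ in $\mathbf{Sym}(\mathbf{El}(P))$. Apply the assumption to $\theta=(\mathsf{in}\,v)^{-1}(\mathsf{out}\,u)$. Then $v[\psi]^{-1}$ and $u[\varphi]^{-1}$ match, so they form a morphism $[t']\langle[\vec s\,']\rangle\to q\langle\vec p\rangle$. ∎

## 3. A Review of Thin Concurrent Games

We turn to the dynamic side. The definitions in this section are those of [COP25], which builds on [CCW19, Cla24].

### 3.1. Games and boards

An **event structure** is a countable partial order in which each event has finitely many predecessors, with an irreflexive symmetric conflict relation inherited upwards. A **configuration** is a finite, down-closed, conflict-free set. We write $e\lessdot e'$ for immediate precedence.

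An **isomorphism family** is a groupoid of bijections whose objects are all the configurations. Each of its members must restrict to every smaller configuration, and extend to every larger one, within the family. An event structure with such a family is an **ess**. The members of the family are called **symmetries**, and they are order-isomorphisms. A **map of ess** sends each configuration injectively onto a configuration, and sends symmetries to symmetries. Within a configuration, a map reflects the order.

A **game** is an ess whose events have a polarity $+$ or $-$, preserved by symmetries. It has two isomorphism subfamilies, of **positive** and **negative** symmetries, which share only identities. A symmetry that extends a positive one by positive events must be positive, and dually.

A **board** is a game whose order is a forest with alternating polarities, and whose immediate conflicts relate events of equal polarity. It carries a **payoff** $\kappa$ from configurations to $\{-1,0,1\}$, invariant under symmetry. A board is **negative** if its minimal events are negative and $\kappa(\emptyset)\geq0$. It is **strict** if, in addition, $\kappa(\emptyset)=1$ and its minimal events are pairwise in conflict. Configurations of payoff $0$ are **complete**. With their symmetries they form a groupoid $\mathscr G(A)$.

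On payoffs, let $m\otimes n$ be $-1$ if either argument is $-1$, and $\max(m,n)$ otherwise. We use two constructions.

- The game $A\vdash B$ puts $A$ and $B$ side by side, reversing the polarity of events and symmetries in $A$. Its configurations and symmetries are pairs, written $x_A\vdash x_B$. For boards, the payoff is $-(\kappa(x_A)\otimes-\kappa(x_B))$.
- The ess $!E$ consists of $\mathbb N$ copies of $E$. A configuration is a finite family $(x_i)_{i\in I}$ of non-empty configurations. A symmetry is a bijection $\pi:I\to I'$ with symmetries $x_i\cong x'_{\pi i}$. For a negative board $A$, a symmetry of $!A$ is negative if its components are, and positive if its components are and $\pi$ is an identity. The payoff is $\bigotimes_i\kappa(x_i)$, which is $0$ for the empty family.

In both cases, a configuration is complete exactly when all its components are. Complete configurations of a strict board are non-empty. For strict $A$ and $B$, we therefore have an equivalence

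$$L:(\mathscr GA\Rightarrow\mathscr GB)\to\mathscr G(!A\vdash B),\qquad L(\vec a,b)=(a_i)_{1\le i\le n}\vdash b.$$

### 3.2. Strategies

Consider a map of ess $\partial:\sigma\to(A\vdash B)$, called the **display**. We write $\partial x=x_A\vdash x_B$ for both configurations and symmetries. Events of $\sigma$ take their polarity from the display. A configuration is **$+$-covered** if its maximal events are positive.

**Definition 3.1.** For negative boards $A$ and $B$, such a map is a **strategy** if it is:

- *receptive:* for every configuration $x$, each extension of $\partial x$ by a negative event lifts uniquely to an extension of $x$, and likewise for symmetries and pairs of negative events;
- *courteous:* if $e\lessdot e'$ with $e$ positive or $e'$ negative, then $\partial e\lessdot\partial e'$;
- *thin:* a symmetry with positive display is an identity;
- *visible:* each event lies above a unique minimal event, which is negative, and each chain $e_1\lessdot\dots\lessdot e_n$ with $e_1$ minimal displays to a configuration;
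- *winning:* $\kappa(\partial x)\ge0$ for every $+$-covered $x$.

A **positive morphism** $f:\sigma\to\sigma'$ is an order-preserving map of ess such that, for each configuration $x$, the bijection $\partial e\mapsto\partial(fe)$ is a positive symmetry

$$f_x:\partial x\cong\partial(fx).$$

**Definition 3.2.** Consider maps $\sigma\to(A\vdash B)$ and $\tau\to(B\vdash C)$, with respective configurations $x$ and $y$, and a symmetry $\theta:x_B\cong y_B$. Glue $x$ and $y$ by identifying the events whose displays correspond under $\theta$, and call these events **shared**. The triple $(x,\theta,y)$ is **causally compatible** if the union of the orders $<_x$ and $<_y$ has no cycle.

### 3.3. The Kleisli bicategory

The objects of $\mathbf{Wis}_!$ are strict boards, its morphisms $A\to B$ are strategies on $!A\vdash B$, and its 2-cells are positive morphisms. Its structure is specified on $+$-covered configurations [COP25, §§4.2, 5.3, 7.2, 7.5], using a fixed injection $\ulcorner-,-\urcorner:\mathbb N^2\to\mathbb N$.

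**Identities.** The copycat ess on $A$ has one $+$-covered configuration $\mathsf{cc}_a$ for each configuration $a$ of $A$. The symmetries $\mathsf{cc}_a\cong\mathsf{cc}_{a'}$ correspond to the symmetries $a\cong a'$. The identity $\mathsf{der}_A$ is this ess, with $\mathsf{cc}_a$ displayed to $a$ in copy $0$ on the left and to $a$ on the right. Here and below, symmetries are displayed by the same formula as configurations.

**Composition.** The promotion of $\sigma:A\to B$ is the strategy $\sigma^!$ on $!A\vdash{!B}$ with ess $!\sigma$. Copy $j$ of $\sigma$ plays in copy $j$ of $B$, and its copy $i$ of $A$ is displayed in copy $\ulcorner j,i\urcorner$.

For $\tau:B\to C$, the $+$-covered configurations of $\tau\circ\sigma$ are the pairs $y\odot x$ of $+$-covered configurations of $\tau$ and $\sigma^!$ such that $x_{!B}=y_{!B}$ and $(x,\mathrm{id},y)$ is causally compatible. Symmetries between them are the pairs $\psi\odot\varphi$ with $\varphi_{!B}=\psi_{!B}$. The display of $y\odot x$ is $x_{!A}\vdash y_C$.

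**Horizontal composition.** Consider $f:\sigma\to\sigma'$ and $g:\tau\to\tau'$, and let $f^!$ apply $f$ in every copy. The 2-cell $g\circ f$ sends $z=y\odot x$ to a configuration $y'\odot x'$, obtained by adjusting $f^!x$ and $gy$ along symmetries $\varphi:f^!x\cong x'$ and $\psi:gy\cong y'$. With $\Phi=(\partial\varphi)f^!_x$ and $\Psi=(\partial\psi)g_y$, the defining equations are

$$\Phi_{!B}=\Psi_{!B},\qquad (g\circ f)_z=\Phi_{!A}\vdash\Psi_C.\tag{3.1}$$

Positivity of $(g\circ f)_z$ determines $\varphi$ and $\psi$, but we shall not need this.

**Associator and unitors.** The 2-cells $\alpha,\lambda,\rho$ regroup configurations:

$$(z\odot(y_k)_k)\odot(x_{kj})_{\ulcorner k,j\urcorner}\mapsto z\odot(y_k\odot(x_{kj})_j)_k,\qquad \mathsf{cc}_b\odot(x)_0\mapsto x,\qquad x\odot(\mathsf{cc}_{a_i})_i\mapsto x.$$

Their symmetries only rename the copies of $A$, respectively by

$$\ulcorner\ulcorner k,j\urcorner,i\urcorner\mapsto\ulcorner k,\ulcorner j,i\urcorner\urcorner,\qquad\ulcorner0,i\urcorner\mapsto i,\qquad\ulcorner i,0\urcorner\mapsto i.\tag{3.2}$$

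**Products.** The terminal object $\top$ is the empty strict board. The product $A_1\mathbin{\&}A_2$ puts $A_1$ and $A_2$ in conflict. Each non-empty configuration is $\iota_ia$ for a configuration $a$ of some $A_i$, and has the payoff of $a$. The projection $\mathsf p_i$ is copycat on $A_i$, with $\mathsf{cc}_a$ displayed to $\iota_ia$ in copy $0$ on the left and to $a$ on the right.

**Arrows.** The board $A\Rightarrow B$ has non-empty configurations $z=(a_i)_{i\in I}\multimap b$ with $b$ non-empty. Their symmetries and payoff are those of $(a_i)_{i\in I}\vdash b$. Evaluation $\mathsf{ev}:(A\Rightarrow B)\mathbin{\&}A\to B$ is copycat on $A\Rightarrow B$. It displays $\mathsf{cc}_z$ to $\iota_1z$ in copy $\ulcorner0,0\urcorner$, to $\iota_2a_i$ in copy $\ulcorner1,i\urcorner$, and to $b$ on the right.

## 4. Synchronizing Strategies

This section contains all our reasoning on the causal order of an interaction.

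### 4.1. Absence of deadlocks

**Lemma 4.1.** *Consider strategies $\sigma$ on $A\vdash B$ and $\tau$ on $B\vdash C$. Every triple $(x,\theta,y)$ as in Definition 3.2 is causally compatible.*

*Proof.* The shared events form a forest isomorphic to $x_B$, and each has opposite polarities in $x$ and $y$. The roots are negative in $x$, hence minimal in $x$ by courtesy. Every other shared event $e$ has a parent $\mathsf j(e)$. It precedes $e$ in both orders, because displays reflect order.

Let $<$ be either order, and let $e'<e$ be shared events with $e$ not a root. We have two facts.

- **(a)** If $e$ is negative for $<$, then $e'\le\mathsf j(e)$. Indeed, by courtesy $\mathsf j(e)$ is its only immediate predecessor.
- **(b)** In all cases, $e'\le\mathsf j(e)$ or $\mathsf j(e)<e'$. Indeed, a maximal chain of events $\le e$ passing through $e'$ has a down-closed display by visibility, so it contains $\mathsf j(e)$.

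Suppose there is a cycle. By transitivity we can remove its unshared events. Among all cycles of shared events

$$e_0<_1e_1<_2\dots<_ne_n=e_0,\qquad {<_i}\in\{<_x,<_y\},$$

choose one with the least sum of depths in the forest, roots having depth $1$. Indices are taken modulo $n$. By transitivity, the two orders alternate.

No non-root $e_i$ satisfies $e_{i-1}\le_i\mathsf j(e_i)$. Otherwise, since $\mathsf j(e_i)<_{i+1}e_{i+1}$, we could lower the sum by replacing $e_i$ with $\mathsf j(e_i)$, or by deleting $e_i$ if $\mathsf j(e_i)=e_{i-1}$. So (a) and (b) give, for every non-root $e_i$,

$$e_i\text{ is positive for }<_i\qquad\text{and}\qquad\mathsf j(e_i)<_ie_{i-1}.\tag{4.1}$$

If some $e_i$ were a root, it would be minimal in $x$. Then $<_i$ would be $<_y$, so $e_i<_xe_{i+1}$ and $e_{i+1}$ would not be a root. Now (4.1) would give $\mathsf j(e_{i+1})<_xe_i$, contradicting minimality in $x$. Hence (4.1) holds for all $i$.

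Each $e_{i-1}$ is positive for $<_{i-1}$, and so negative for $<_i$. Applying (a) to (4.1) yields $\mathsf j(e_i)\le_i\mathsf j(e_{i-1})$. The inequality is strict, as these two events have opposite polarities. The parents, taken in reverse order, thus form a cycle with a smaller sum of depths, a contradiction. ∎

### 4.2. Synchronization up to symmetry

**Lemma 4.2.** *Consider games $A,B,C$ and receptive maps $\sigma\to(A\vdash B)$ and $\tau\to(B\vdash C)$. If $(x,\theta,y)$ is causally compatible, there are symmetries $\varphi:x\cong x'$ and $\psi:y\cong y'$ with $\psi_B\,\theta=\varphi_B$.*

*Proof.* We use induction on the size of the glued set, the empty case being trivial. By acyclicity, some event $e$ has no successor in either order. Remove it, restrict $\theta$, and let $\varphi^0,\psi^0$ be given by induction.

If $e$ is not shared, extend $\varphi^0$ or $\psi^0$ to $e$ by the extension axiom. This leaves the components on $B$ unchanged.

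If $e$ is shared, it is negative on one side, say in $y$; the other case is symmetric. Extend $\varphi^0$ to a symmetry $\varphi$ with domain $x$. Then $\varphi_B\theta^{-1}\vdash\psi^0_C$ is a symmetry extending $\partial\psi^0$ by a pair of negative events. Receptivity lifts it to an extension $\psi$ of $\psi^0$. The domain of $\psi$ is $y$, by uniqueness of lifts of configurations. ∎

## 5. The Collapse as a Cartesian Closed Pseudofunctor

We now define the collapse, find a presentation for it, and verify its properties on generators. On objects, we set $\|A\|=\mathscr G(A)$.

### 5.1. Witnesses

Consider $\sigma:A\to B$ in $\mathbf{Wis}_!$ and a type $d$ in $\mathscr GA\Rightarrow\mathscr GB$. A **witness** of type $d$ is a pair $(x,\theta)$, where $x$ is a $+$-covered configuration of $\sigma$ and $\theta:\partial x\cong Ld$ is a symmetry. It is **positive** if $\theta$ is. We define an equivalence relation on witnesses by

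$$(x,\,\theta\,\partial\varphi)\sim(x',\theta)\qquad\text{for }\varphi:x\cong x'.$$

**Definition 5.1.** The species $\|\sigma\|$ sends $d$ to the set of classes of witnesses of type $d$, with $w\cdot(x,\theta)=(x,(Lw)\theta)$. For a positive morphism $f$, we put $\|f\|(x,\theta)=(fx,\theta f_x^{-1})$.

The last formula respects $\sim$, because $f_{x'}\,\partial\varphi=\partial(f\varphi)\,f_x$. It commutes with the action. It is functorial in $f$, because $(gf)_x=g_{fx}f_x$.

In [COP25] the collapse consists of positive witnesses, with no quotient. The two descriptions agree. Following [CCW19, CF23], we see this by letting $\sigma$ play against the positive symmetries.

**Lemma 5.2.** *Every class contains exactly one positive witness.*

*Proof.* Let $G$ be the game $!A\vdash B$, and regard $\sigma$ as displayed in $\emptyset\vdash G$. Let $\tau$ be $G$ with its positive symmetries only, displayed identically in $G\vdash\emptyset$. It is receptive, by the axiom on positive extensions in a game.

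For a witness $(x,\theta)$, the triple $(x,\theta,Ld)$ is causally compatible, since after gluing the order of $Ld$ is contained in that of $x$. Lemma 4.2 gives $\varphi:x\cong x'$ and a positive $\psi$ with $\psi\theta=\partial\varphi$. Thus $(x,\theta)\sim(x',\psi^{-1})$.

For uniqueness, suppose $\theta=\theta'\,\partial\varphi$ with $\theta$ and $\theta'$ positive. Then $\partial\varphi$ is positive, so $\varphi$ is an identity by thinness. ∎

On positive representatives, $w$ acts by composing with $Lw$ and taking the unique equivalent positive witness, while $\|f\|$ keeps the formula above. These are the definitions of [COP25, §§5.2, 5.4, 7.4], where $\theta$ is recorded as the pair $\theta_{!A}^{-1},\theta_B$.

### 5.2. Runs

Call a configuration $x$ of $\sigma$ **complete** if it is $+$-covered and $\partial x=(a_i)_{i\in I}\vdash b$ is complete. The elements of $I$ are its **calls**. Symmetries and positive morphisms preserve completeness.

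**Definition 5.3.** A **run** of $\sigma$ is a complete configuration with a total order on its calls. Its type is $(\vec a,b)$, where $\vec a$ lists the $a_i$ in that order.

Renaming each call to its rank gives a symmetry $\mathsf{rk}_x:\partial x\cong L(\mathsf{ty}\,x)$. Since $L$ is fully faithful, any symmetry $\theta:\partial x\cong\partial x'$ between displays of runs determines a morphism of types $\overline\theta$ by

$$L\overline\theta=\mathsf{rk}_{x'}\,\theta\,\mathsf{rk}_x^{-1}.$$

Runs form a span $\mathscr R(\sigma)$. Its morphisms are all the symmetries $\varphi$ of $\sigma$ between the underlying configurations, with $\mathsf{ty}\,\varphi=\overline{\partial\varphi}$. In particular, two orderings of one configuration are isomorphic runs.

**Lemma 5.4.** *The classes $[x]$ of the witnesses $(x,\mathsf{rk}_x)$ form a presentation of $\|\sigma\|$ by $\mathscr R(\sigma)$. Moreover, for a positive morphism $f$, a run $x$, and any order on the calls of $fx$,*

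$$\overline{f_x}\cdot\|f\|[x]=[fx].\tag{5.1}$$

*Proof.* Given a witness $(x,\theta)$, order the calls of $x$ in any way. Its class is $w\cdot[x]$ for $Lw=\theta\,\mathsf{rk}_x^{-1}$, which proves (P1). Condition (P2) is the definition of $\sim$. Finally, the left side of (5.1) is the class of $(fx,\ \mathsf{rk}_{fx}f_x\mathsf{rk}_x^{-1}\,\mathsf{rk}_xf_x^{-1})=(fx,\mathsf{rk}_{fx})$. ∎

### 5.3. Substitution of runs

Consider $\sigma:A\to B$, $\tau:B\to C$ and an object $y\langle x_1,\dots,x_n\rangle$ of $\mathscr R(\tau)*\mathscr R(\sigma)$. Place each $x_j$ in the copy of $\sigma$ named by the $j$-th call of $y$. This gives a $+$-covered configuration $x$ of $\sigma^!$ with $x_{!B}=y_{!B}$. By Lemma 4.1, $y\odot x$ is a configuration of $\tau\circ\sigma$, and it is complete.

Its calls encode pairs of a call of $y$ and a call of the corresponding $x_j$. We order them lexicographically, using the given orders, and write $y\odot\langle x_j\rangle_j$ for the resulting run. We call this operation **substitution**.

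**Example 5.5.** Take $\ulcorner j,i\urcorner=2^j3^i$. Let $y$ have calls $0<1$, let $x_1$ have calls $0<1$, and let $x_2$ have the single call $0$. Substitution orders the calls of the composite as $1,3,2$. Sorting them would put the call of $x_2$ between those of $x_1$, and a permutation would be needed to recover the concatenation.

**Proposition 5.6.** *There are unique natural isomorphisms*

$$\begin{aligned}\mathsf c&:\|\tau\circ\sigma\|\to\|\tau\|\circ\|\sigma\|,&\quad[y\odot\langle x_j\rangle_j]&\mapsto[y]\langle[x_j]\rangle_j,\\ \mathsf u&:\|\mathsf{der}_A\|\to\mathrm{id}_{\mathscr GA},&[\mathsf{cc}_a]&\mapsto1_a.\end{aligned}$$

*Proof.* The runs of $\mathsf{der}_A$ are the $\mathsf{cc}_a$ with $a\in\mathscr GA$, of type $(\langle a\rangle,a)$. This is the span presenting the identity, so Lemma 2.3 gives $\mathsf u$. To obtain $\mathsf c$ from the same lemma, we show that $\mathscr R(\tau)*\mathscr R(\sigma)$ presents both sides.

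*It presents $\|\tau\circ\sigma\|$.* By Lemma 5.4, it suffices to show that substitution is a final map into $\mathscr R(\tau\circ\sigma)$. A symmetry between two substitutions consists of $\psi:y\cong y'$, a bijection $\pi$ of copies, and symmetries $\varphi_j:x_j\cong x'_{\pi j}$, agreeing on $!B$. This is exactly a morphism of $\mathscr R(\tau)*\mathscr R(\sigma)$. On $!A$ it sends block $j$ to block $\pi j$ by the display of $\varphi_j$, so its two types coincide. Substitution is therefore a full map of spans.

Now let $y\odot x$ be complete, and put $m=\kappa(x_{!B})$. Then $\kappa(\partial x)=m$ and $\kappa(\partial y)=-m$. Both $\sigma^!$ and $\tau$ are winning, so $m=0$. Each component of $x$ contains a minimal event, which is negative and displays to a minimal event of $!A\vdash B$, hence to an event of $B$. The components of $x$ are therefore indexed by exactly the calls of $y$. They are complete, and so is $y$. *For any choice of orders* on their calls, their substitution has underlying configuration $y\odot x$. This proves essential surjectivity.

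*It presents $\|\tau\|\circ\|\sigma\|$.* We check the assumption of Lemma 2.4. Given $\vec x$, $y$ and $\theta:\mathsf{out}\,\vec x\to\mathsf{in}\,y$, place $x_j$ in copy $j$ to form a configuration $x$ of $\sigma^!$. Through the order on the calls of $y$, read $\theta$ as a symmetry $x_{!B}\cong y_{!B}$. Lemmas 4.1 and 4.2 give $\varphi:x\cong x'$ and $\psi:y\cong y'$ with $\psi_{!B}\,\theta=\varphi_{!B}$. Order the calls of $y'$ arbitrarily, list the components of $x'$ in that order, and order their calls arbitrarily. Then $\varphi$ and $\psi$ are the required morphisms. ∎

### 5.4. Naturality and coherence

**Proposition 5.7.** *With $\mathsf c$ and $\mathsf u$, the collapse is a pseudofunctor $\mathbf{Wis}_!\to\mathbf{Esp}$.*

*Proof.* By (P1), each equation between 2-cells can be checked on generators. One ordering of each complete configuration suffices.

*Naturality of $\mathsf c$.* Consider $f:\sigma\to\sigma'$, $g:\tau\to\tau'$ and a run $z=y\odot\langle x_j\rangle_j$. Take $\varphi,\psi,\Phi,\Psi$ as in (3.1), and choose orders making $(g\circ f)z$ a substitution $z'=y'\odot\langle x'_j\rangle_j$. The symmetry $\varphi$ has components $\varphi_j:fx_j\cong x'_{\pi j}$, and $\Phi$ is assembled from $\pi$ and the symmetries $\Phi_j=(\partial\varphi_j)f_{x_j}$. By (5.1) and (P2),

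$$\overline\Psi\cdot\|g\|[y]=[y'],\qquad\overline{\Phi_j}\cdot\|f\|[x_j]=[x'_{\pi j}].$$

The first equation of (3.1) says that these form a morphism of $\mathbf{El}\|\tau'\|*\mathbf{El}\|\sigma'\|$. The second says that its type is $w=\overline{(g\circ f)_z}$. Using (5.1) once more,

$$w\cdot(\|g\|\circ\|f\|)(\mathsf c[z])=[y']\langle[x'_j]\rangle_j=\mathsf c[z']=w\cdot\mathsf c(\|g\circ f\|[z]).$$

Cancelling $w$ gives naturality.

*Coherence.* Writing vertical composition as juxtaposition, the three axioms are

$$\alpha\,(\mathsf c\circ1)\,\mathsf c=(1\circ\mathsf c)\,\mathsf c\,\|\alpha\|,\qquad\lambda\,(\mathsf u\circ1)\,\mathsf c=\|\lambda\|,\qquad\rho\,(1\circ\mathsf u)\,\mathsf c=\|\rho\|.$$

Apply the decomposition in the proof of Proposition 5.6 twice. Every complete configuration in the domain of $\alpha$ then underlies a run $r$, and its image underlies a run $r'$, of the form

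$$r=(z\odot\langle y_k\rangle_k)\odot\langle x_{kj}\rangle_{kj},\qquad r'=z\odot\langle y_k\odot\langle x_{kj}\rangle_j\rangle_k.$$

Both runs order their calls lexicographically by $(k,j,i)$. By (3.2), $\overline{\alpha_r}$ is therefore an identity, and (5.1) gives $\|\alpha\|[r]=[r']$. By (2.1), both sides of the first axiom send $[r]$ to $[z]\langle[y_k]\langle[x_{kj}]\rangle_j\rangle_k$.

The other two renamings in (3.2) also preserve the order of calls. Hence $\|\lambda\|$ sends $[\mathsf{cc}_b\odot\langle x\rangle]$ to $[x]$, and $\|\rho\|$ sends $[x\odot\langle\mathsf{cc}_{a_i}\rangle_i]$ to $[x]$. The left sides of the unit axioms send these generators to $\lambda(1_b\langle[x]\rangle)$ and $\rho([x]\langle1_{a_i}\rangle_i)$. Both equal $[x]$ by (2.1). ∎

**Remark.** The isomorphisms $\mathsf c$ and $\mathsf u$ are those of [COP25, §7.4]. When $y$ and the $x_j$ are ordered increasingly, the permutation $\overline\pi$ in the promotion isomorphism defined there is the identity at $[y\odot\langle x_j\rangle_j]$. The compositor defined there thus sends this generator to $[y]\langle[x_j]\rangle_j$, and the unitor sends $[\mathsf{cc}_a]$ to $1_a$. These values determine both maps.

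### 5.5. Products and arrows

Following [FS19, Sav20], a pseudofunctor $F$ is **cartesian closed** when the comparison morphisms

$$F\top\to\top,\qquad\langle F\mathsf p_1,F\mathsf p_2\rangle,\qquad\Lambda(F\mathsf{ev}\circ\mathsf q)$$

are equipped with the structure of adjoint equivalences, where $\mathsf q$ is the inverse of the product comparison. Every equivalence admits such a structure.

**Proposition 5.8.** *For $F=\|-\|$, the three comparison morphisms are equivalences.*

*Proof.* By strictness, $\mathscr G(\top)$ is empty, and we may identify $\mathscr G(A_1\mathbin{\&}A_2)$ with $\mathscr GA_1+\mathscr GA_2$. The runs of $\mathsf p_i$ are the $\mathsf{cc}_a$ with $a\in\mathscr GA_i$, of type $(\langle\iota_ia\rangle,a)$. By Lemma 2.3, $\|\mathsf p_i\|$ is isomorphic to the projection $\check\iota_i$ of $\mathbf{Esp}$. Their pairing is thus isomorphic to the identity, and we take $\mathsf q$ to be the identity.

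Let $D=\mathscr GA\Rightarrow\mathscr GB$. Like $L$, the functor

$$e:D\to\mathscr G(A\Rightarrow B),\qquad e(\vec a,b)=(a_i)_{1\le i\le n}\multimap b$$

is an equivalence. The complete configurations of $\mathsf{ev}$ are the $\mathsf{cc}_z$ with $z\in\mathscr G(A\Rightarrow B)$. Order the calls of $\mathsf{cc}_{ed}$ as $\ulcorner0,0\urcorner,\ulcorner1,1\urcorner,\dots,\ulcorner1,n\urcorner$. Then $d\mapsto\mathsf{cc}_{ed}$ is an equivalence $D\to\mathscr R(\mathsf{ev})$, and

$$\mathsf{ty}(\mathsf{cc}_{ed})=K(\langle ed\rangle,d)$$

on both objects and morphisms. So $D$, with this typing, presents $\|\mathsf{ev}\|$.

Since $K$ is fully faithful, the same generators satisfy (P1) and (P2) in the restriction $\Lambda\|\mathsf{ev}\|$ of $\|\mathsf{ev}\|$ along $K$, now with typing $d\mapsto(\langle ed\rangle,d)$. This is the span presenting $\check e$. Hence $\Lambda(\|\mathsf{ev}\|\circ\mathsf q)\cong\check e$, which is an equivalence. ∎

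Lemma 5.2 and Propositions 5.7 and 5.8 together give the result.

**Theorem 5.9** ([COP25, Theorem 7.22]). *Sending a strict board to its groupoid of complete configurations, and a strategy to its species of positive witnesses, defines a cartesian closed pseudofunctor $\|-\|:\mathbf{Wis}_!\to\mathbf{Esp}$.*

## 6. Conclusion

The collapse preserves composition because one span, $\mathscr R(\tau)*\mathscr R(\sigma)$, presents both $\|\tau\circ\sigma\|$ and $\|\tau\|\circ\|\sigma\|$. Each condition on strategies has a separate role in the argument. Visibility and courtesy exclude deadlocks, receptivity turns a match up to symmetry into a strict match, and winning makes the hidden part of an interaction complete. Thinness selects a canonical representative in each class of witnesses.

We have not treated the symmetric monoidal oplax double functor of [COP25], which is a separate result and covers strategies that can deadlock. The proof above shows that the cartesian closed theorem can be reached without it.
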